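\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Radial limits of refined homological blocks]
{Radial limits of refined homological blocks\\ at fractional Macdonald parameter}
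\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D15; Secondary 33D52, 41A60, 57K16}
\keywords{False theta functions, homological blocks, refined Chern--Simons
invariants, Rogers polynomials, radial limits}

\begin{abstract}
We prove Pei's conjecture that the refined Chern--Simons invariants of a Seifert
homology sphere are radial limits of its normalized refined $\widehat Z$-series
whenever $t=q^b$ and $b$ is a rational number with odd denominator. More generally,
for every negative definite plumbing we find the complete asymptotic expansion along
rays of complex slope $b$. Apart from an explicit factor its coefficients are
polynomials in $b$, and at $b=-k/2$ they become the Taylor coefficients of the
invariant of level $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lawrence and Zagier \cite{LZ} discovered that the Witten--Reshetikhin--Turaev
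invariants of the Poincar\'e sphere are radial limits of a false theta function.
Their result was extended to Brieskorn spheres by Hikami \cite{Hi}, and to Seifert
homology spheres in \cite{AM,FIMT}. Gukov, Pei, Putrov and Vafa \cite{GPPV} attached
$q$-series $\widehat Z_a(q)$, called homological blocks, to all negative definite
plumbed $3$-manifolds. Their radial limit conjecture was proved by Murakami \cite{Mu}.

The invariants have a Macdonald deformation, the refined Chern--Simons invariants of
Aganagic and Shakirov \cite{AS}. These depend on a level $k$ and a number $b$, with
$q=e^{2\pi i/(k+2b)}$ and $t=q^b$. Recently Pei \cite{Pe} found a deformation
$\widehat Z_a(q,t)$ of the blocks. He conjectured \cite[Conjecture 1]{Pe} that if $M$
is a Seifert integral homology sphere and $b$ is a rational number with odd
denominator, then
\begin{equation}\label{eq:pei}
\frac{\widehat Z(M;q,t)}{\widehat Z(S^3;q,t)}\longrightarrow
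\frac{Z^{\mathrm{rCS}}_k(M;b)}{Z^{\mathrm{rCS}}_k(S^3;b)}
\end{equation}
up to a phase, as $q\to e^{2\pi i/(k+2b)}$ radially with $t=q^b$. He checked many
examples, and he treats integral $b$ separately in \cite[\S3.6.2]{Pe}. For integral
$b$ the blocks are built from rational functions, as in the unrefined case $b=1$. For
other $b$ they are built from nonterminating basic hypergeometric series, and they are
no longer partial theta series. We prove the conjecture in all cases.

Our $q$-series notation is
\[
(a)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad
(a)_\infty=\prod_{j=0}^{\infty}(1-aq^j),\qquad \{z\}=z-z^{-1}.
\]
We write $(x,y)$ for the standard bilinear form and $B[x]=(x,Bx)$. Our $t$ is
Macdonald's parameter, which is $qt$ in \cite{Pe}.

Let $\Gamma$ be a plumbing tree with vertex set $V$, $r=|V|$, and degrees $d_v$. Its
linking matrix is $-A$, so that $A_{uv}=-1$ for each edge $uv$. We assume that $A$ is
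positive definite. The plumbed manifold $M$ has $|H_1(M;\Z)|=\det A$. Put
\[
\delta=(d_v-2)_{v\in V},\qquad \phi=A^{-1}[\delta]+\operatorname{tr}A-3r-2,
\]
\[
\Delta(x)=\frac{(qx/t)_\infty}{(tx)_\infty},\qquad
K(x,x')=\frac{(t)_\infty(qxx')_\infty}{(tx)_\infty(tx')_\infty}
\sum_{n=0}^\infty\frac{(qx/t)_n(qx'/t)_n}{(q)_n(qxx')_n}\,t^n,
\]
and expand
\[
I=\prod_{v}(1-x_v)\Delta(x_v)^{1-d_v}\prod_{\text{edges }uv}K(x_u,x_v)
=\sum_{m\in\Z_{\ge0}^V}I_m\,x^m .
\]
By \eqref{eq:psi} below the $I_m$ are Laurent polynomials in $t$, so they are defined
for all $t\ne0$. For $a\in\Z^V/A\Z^V$ let
\[
R_a=\sum_{m\equiv a}I_m\,q^{A^{-1}[m]}\,t^{(\delta,A^{-1}m)},\qquad
R_\circ=\frac{(q/t^2)_\infty}{(q/t)_\infty}.
\]
Taking the constant term in \cite[(1.2)--(1.5)]{Pe}, we see that Pei's block with
label $-\delta-2a$ is $q^{(\phi+2)/4}R_a$. If $\det A=1$ there is only one block,
$\widehat Z(M)=q^{(\phi+2)/4}R$. Also $\widehat Z(S^3)=q^{1/2}R_\circ$
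\cite[(2.4)]{Pe}. The singularities of $R_\circ$ at $t=q^b$, $b=1,2,\dots$, are
removable, and its value there is $2(q^{1-2b})_b$.

Next we recall the refined Chern--Simons invariants. The monic Rogers polynomials,
or Macdonald polynomials of type $A_1$, are
\[
P_\lambda(z)=P_\lambda(z;t)=\frac{(q)_\lambda}{(t)_\lambda}\sum_{j=0}^\lambda
\frac{(t)_j(t)_{\lambda-j}}{(q)_j(q)_{\lambda-j}}\,z^{\lambda-2j}.
\]
Let
\[
\rho_\lambda=t^{1/2}q^{\lambda/2},\quad
\theta_\lambda=q^{\lambda^2/4}t^{\lambda/2},\quad
\mu_\lambda=\frac{(1-tq^\lambda)(t^2)_\lambda}{t^\lambda(1-t)(q)_\lambda},\quad
H_{\lambda\nu}=\frac{P_\lambda(\rho_\nu)}{P_\lambda(\rho_0)}.
\]
Let $k\ge0$ be an integer and suppose that $t^{1/2}q^{k/4}=\pm i$. Define
\begin{equation}\label{eq:Zk}
Z_k=\Omega^{-r}\sum_{\lambda\in\{0,\dots,k\}^V}\
\prod_v\mu_{\lambda_v}\theta_{\lambda_v}^{-A_{vv}}
\prod_{\text{edges }uv}H_{\lambda_u\lambda_v},\qquad
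\Omega=\sum_{\lambda=0}^k\mu_\lambda\theta_\lambda^{-1}.
\end{equation}
For either sign this is a rational function of $q^{1/4}$. At $q=e^{2\pi i/(k+2b)}$,
$t=q^b$, it is the right side of \eqref{eq:pei} with the framing phase removed; see
Remark \ref{rem:AS}.

Every Seifert homology sphere, suitably oriented, is a negative definite plumbing.
So the following theorem contains Pei's conjecture.

\begin{thm}\label{thm:pei}
Suppose that $\det A=1$. Let $k\ge0$ be an integer, and let $b$ be a rational number
with odd denominator such that $k+2b\ne0$. Put $\xi=e^{\pi i/(2k+4b)}$. There is an
integer $\beta\ge0$ with $\xi^{2\beta}=e^{\pi ib/(k+2b)}$, and $Z_k$ is regular at
$q^{1/4}=\xi$, $t^{1/2}=\xi^{2\beta}$. If $\log q=2\pi i/(k+2b)-\ep$ and $t=q^b$, then
\[
\lim_{\ep\to0^+}\frac{\widehat Z(M;q,t)}{\widehat Z(S^3;q,t)}
=\xi^{(1-\beta^2)\phi}\,Z_k\big|_{q^{1/4}=\xi,\ t^{1/2}=\xi^{2\beta}}.
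\]
\end{thm}

To prove this we let the slope of the ray vary independently of its end point. Fix
integers $N\ge1$, $\beta\ge0$, a primitive $4N$-th root of unity $\xi$, and a logarithm
of $\xi$. For $b\in\C$ the \emph{ray of slope $b$} is given, for $\ep>0$ and real $x$, by
\begin{equation}\label{eq:ray}
q^x=\xi^{4x}e^{-\ep x},\qquad t^x=\xi^{4\beta x}e^{-b\ep x}.
\end{equation}
We also put $\Theta^x=\xi^{\beta^2x}e^{-b^2\ep x/4}$. We call $b$ \emph{admissible} if
$R_\circ$ does not vanish identically on the ray. This can fail only when $2b$ is a
positive integer. Let $G=\sum_{n\bmod 2N}\xi^{-n^2}$, so that $|G|^2=2N$, and let
\[
\gamma_a=G^{-r}\sum_{n\in(\Z/2N)^V}\xi^{-A[n-A^{-1}(2a+\beta\delta)]},\qquad
\cZ=\frac{\Theta^{\phi}}{R_\circ}\sum_{a\in\Z^V/A\Z^V}\gamma_aR_a .
\]
The next two theorems hold for every negative definite plumbing tree.

\begin{thm}\label{thm:asym}
There are polynomials $p_j(b)$, with $\deg p_j\le2j$, such that for every admissible
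$b\in\C$ we have the asymptotic expansion
\[
\cZ\sim(\det A)^{1/2-b/N}\sum_{j=0}^\infty p_j(b)\,\ep^j\qquad(\ep\to0^+)
\]
along the ray of slope $b$.
\end{thm}

\begin{thm}\label{thm:level}
Let $k\ge0$ satisfy $k+2\beta\equiv N\pmod{2N}$, so that $t^{1/2}q^{k/4}=\pm i$ on the
ray of slope $-k/2$. On this ray $Z_k$ is regular at $\ep=0$, and its Taylor series is
\[
Z_k=(\det A)^{k/(2N)}\sum_{j=0}^\infty p_j(-k/2)\,\ep^j ,
\]
with the same polynomials $p_j$.
\end{thm}

\textit{Idea of Proof.}
Every tree has a framing for which it represents $S^3$. For that framing the block,
with arbitrary polynomials inserted at the vertices, can be summed exactly by iterating
one transform. This is done in Section \ref{sec:transform}. Near a root of unity a
change of framing is the insertion of a periodic function times a Gaussian, and we
regard the widths $s$ of the Gaussians as complex variables. The exact summation then
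gives all Taylor coefficients at $s=0$. In Section \ref{sec:root} we determine how they
depend on $b$, using the fact that the $2N$-th power of the Askey--Wilson operator acts
on Gaussians almost as a scalar. In Section \ref{sec:asym} we continue the expansion
from $s=0$ to the true framing, which proves Theorem \ref{thm:asym}. Theorem
\ref{thm:level} is proved in Section \ref{sec:level}. Theorem \ref{thm:pei} follows
because $p_0$ is a constant. It is deduced, with some further consequences, in Section
\ref{sec:pei}.

\section{The Gaussian Transform and Rogers's Polynomials}\label{sec:transform}

Let $\cP=\C[z+z^{-1}]$, let $X$ denote multiplication by $z+z^{-1}$, and put
$c(z)=\{t^{1/2}z\}/\{z\}$. The operators
\begin{align*}
Yf(z)&=c(z)f(q^{1/2}z)+c(z^{-1})f(q^{-1/2}z),\\
\cE f(z)&=q^{1/4}\bigl(z\,c(z)f(q^{1/2}z)+z^{-1}c(z^{-1})f(q^{-1/2}z)\bigr),\\
\cD f(z)&=\bigl(f(q^{1/2}z)-f(q^{-1/2}z)\bigr)/\{z\}
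\end{align*}
preserve $\cP$, and their matrix entries are Laurent polynomials in $q^{1/4}$ and
$t^{1/2}$. We need the following classical facts; see \cite[Ch.~13]{Is} and
\cite[VI.6]{Ma}. The polynomial $XP_\lambda-P_{\lambda+1}$ is a constant multiple of
$P_{\lambda-1}$, and
\begin{gather}
YP_\lambda=(\rho_\lambda+\rho_\lambda^{-1})P_\lambda,\qquad
P_\lambda(\rho_0)=t^{-\lambda/2}\frac{(t^2)_\lambda}{(t)_\lambda},\qquad
H_{\lambda\nu}=H_{\nu\lambda},\label{eq:facts}\\
\cD P_\lambda(z;t)=\{q^{\lambda/2}\}P_{\lambda-1}(z;qt),\qquad
P_\lambda(z;1)=z^\lambda+z^{-\lambda}\qquad(\lambda\ge1).\label{eq:lower}
\end{gather}

\begin{defn}
The \textbf{Gaussian transform} is the linear map $\tau:\cP\to\cP$ determined by
$\tau1=1$ and $\tau X=\cE\tau$.
\end{defn}

Its matrix entries are again Laurent polynomials in $q^{1/4}$ and $t^{1/2}$. We have
\begin{equation}\label{eq:ratio}
(q-1)\cE=q^{1/4}(q^{1/2}YX-XY),\qquad
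\theta_{\lambda\pm1}=q^{1/4}\rho_\lambda^{\pm1}\theta_\lambda .
\end{equation}
It follows that $\cE P_\lambda$ is obtained from $XP_\lambda$ by multiplying the
coefficient of $P_{\lambda\pm1}$ by $\theta_{\lambda\pm1}/\theta_\lambda$. Hence
\begin{equation}\label{eq:eigen}
\tau P_\lambda=\theta_\lambda P_\lambda .
\end{equation}

Now let $\mathsf a_n=(q/t)^n(t)_n/(q)_n$ and $\mathsf b_m=(q/t)_m/(q)_m$, with
$\mathsf b_{-1}=0$. By Heine's transformation \cite[(III.1)]{GR} and the $q$-binomial
theorem, $K(x,x')=\Delta(x)\psi(x,x')$, where
\begin{equation}\label{eq:psi}
\psi(x,x')=\sum_{n=0}^\infty\mathsf a_nx^n\frac{(q^{n+1}x')_\infty}{(tq^nx')_\infty}
=\sum_{n,m=0}^\infty\mathsf a_n\mathsf b_m\,t^mq^{nm}x^n(x')^m .
\end{equation}
Let $\cB_z$ be the linear map on Laurent series in $w$ given by
$\cB_z(w^l)=q^{l^2/4}t^{-l/2}z^l$.

\begin{thm}\label{thm:transform}
For $f\in\cP$ we have
\begin{align}
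\cB_z\bigl((1-w^2)\psi(z^2,w^2)f(w)\bigr)&=(\tau f)(z),\label{eq:leaf}\\
\cB_{t^{-1/2}}\bigl((1-w^2)\Delta(w^2)f(w)\bigr)&=R_\circ\cdot(\tau f)(t^{1/2}).
\label{eq:rootid}
\end{align}
\end{thm}

\begin{rem}
These are one-sided versions of Cherednik's difference Macdonald--Mehta identity
\cite{Ch,CE}. They correspond to blowing down a vertex that carries a Wilson line;
compare \cite[Theorems 2 and 3]{Pe}. We include a short direct proof.
\end{rem}

\begin{proof}
Write $x=z^2$, $x'=w^2$, and denote the left side of \eqref{eq:leaf} by $\mathcal Tf$.
It is a formal Laurent series in $z$. The coefficient $\psi_n$ of $x^n$ in $\psi$
satisfies
\[
(1-q^n)(1-q^nx')\psi_n=(q/t)(1-tq^{n-1})(1-tq^{n-1}x')\psi_{n-1}.
\]
This is equivalent to
\[
(w+w^{-1})\psi(x,x')=t^{1/2}c(z)\,w\,\psi(qx,x')+t^{-1/2}c(z^{-1})\,w^{-1}\psi(x/q,x').
\]
Since $\cB_z(w^{\pm1}g)=q^{1/4}t^{\mp1/2}z^{\pm1}\cB_{q^{\pm1/2}z}(g)$, we obtain
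$\mathcal TX=\cE\mathcal T$.

It remains to show that $\mathcal T1=1$. The coefficient of $x^j$ in $\mathcal T1$ is
\[
\sum_{m=0}^j\mathsf a_{j-m}\bigl(\mathsf b_m-t^{-1}q^{m-j}\mathsf b_{m-1}\bigr)q^{mj}.
\]
This is $1$ if $j=0$. For $j\ge1$ put
$U_m=\mathsf a_{j-m}\mathsf b_mq^{mj}(q^m-q^j)/(1-q^j)$. The recurrences
\[
(1-q^{n+1})\mathsf a_{n+1}=(q/t)(1-tq^n)\mathsf a_n,\qquad
(1-q^m)\mathsf b_m=(1-q^m/t)\mathsf b_{m-1}
\]
show that the $m$-th summand is $U_m-U_{m-1}$. As $U_{-1}=U_j=0$, the sum vanishes.
This proves \eqref{eq:leaf}.

If $|t|>1$, the series in \eqref{eq:leaf} converges absolutely at $z=t^{-1/2}$, and the
$q$-Gauss sum \cite[(II.8)]{GR} gives $\psi(1/t,x')=\Delta(x')/R_\circ$. This proves
\eqref{eq:rootid} for $|t|>1$. Both sides are holomorphic in $t^{1/2}\neq0$, so it holds
in general.
\end{proof}

Choose a root $o\in V$, and let $v'$ be the parent of $v\ne o$. Then
\begin{equation}\label{eq:Iroot}
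I=(1-x_o)\Delta(x_o)\prod_{v\ne o}(1-x_v)\psi(x_{v'},x_v).
\end{equation}
Let $A_0$ be the symmetric matrix with
\[
A_0[n]=n_o^2+\sum_{v\ne o}(n_v-n_{v'})^2 .
\]
It is equivalent over $\Z$ to the identity, and it agrees with $A$ off the diagonal. For
$s\in\C^V$ we put $A(s)=A_0+\operatorname{diag}(s)$, and we define $s^*\in\Z^V$ by
$A(s^*)=A$. We also put
\[
\kappa=\sum_vs^*_v=\operatorname{tr}A-2r+1 .
\]

Let $L_v(\ell)$ be the sum of the entries of $\ell\in\Z^V$ over $v$ and its descendants.
Then $(\ell,A_0^{-1}\ell')=\sum_vL_v(\ell)L_v(\ell')$. Moreover $L_o(\delta)=-2$, and
$L_v(\delta)=-1$ for $v\ne o$, so that $A_0^{-1}[\delta]=r+3$. With $x_v=z_v^2$ we define
a linear functional by
\begin{equation}\label{eq:bracket}
\langle z^\ell\rangle=q^{A_0^{-1}[\ell]/4}\,t^{(\delta,A_0^{-1}\ell)/2}
=t^{-L_o(\ell)/2}\prod_vq^{L_v(\ell)^2/4}t^{-L_v(\ell)/2}.
\end{equation}
Given $f=(f_v)\in\cP^V$, we define recursively
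\begin{equation}\label{eq:J}
F_v=\tau\Bigl(f_v\prod_{u:\,u'=v}F_u\Bigr),\qquad J(f)=F_o(t^{1/2}).
\end{equation}

\begin{cor}\label{cor:sphere}
We have $\sum_mI_m\bigl\langle x^m\prod_vf_v(z_v)\bigr\rangle=R_\circ\,J(f)$.
\end{cor}

\begin{proof}
Expand \eqref{eq:Iroot} by \eqref{eq:psi}. The resulting multiple series converges
absolutely because $A_0^{-1}$ is positive definite. By \eqref{eq:bracket} it is evaluated
by applying $\cB_{z_{v'}}$ in the variable $z_v$ for each $v\neq o$, starting from the
leaves, and finally $\cB_{t^{-1/2}}$ in the variable $z_o$. We use \eqref{eq:leaf} at each
$v\ne o$ and \eqref{eq:rootid} at the root.
\end{proof}

\section{The Gaussian Transform at a Root of Unity}\label{sec:root}

In this section $\ep$ is a formal variable and $q,t$ are given by \eqref{eq:ray}. Let
$\omega=\xi^2$, a primitive $2N$-th root of unity. We expand functions of $z$ at the points
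$\omega^n$ by writing
\[
z=\omega^ne^y,\qquad E=y^2/\ep .
\]
Thus $z\mapsto q^{\pm1/2}z$ becomes $(n,y)\mapsto(n\pm1,y\mp\ep/2)$, and it sends $E$ to
$E\mp y+\ep/4$.

\begin{defn}
Let $\cW$ be the ring of families $f=(f_n(y))_{n\in\Z/2N}$ such that
\[
f_n\in\bigl(\C[E]+y\,\C[E]\bigr)[[\ep]],\qquad f_{-n}(-y)=f_n(y).
\]
Let $\cF\subset\cW$ be the subring of families with all $f_n\in\C[[y,\ep]]$. In $\cF$ the
\textbf{weight} of a monomial $y^i\ep^j$ is $\lfloor i/2\rfloor+2j$.
\end{defn}

We have $\cP\subset\cF$. The monomials $y^i\ep^j$ that occur in $\ep^L\cW$ are those with
$\lfloor i/2\rfloor+j\ge L$. In particular the terms of weight at least $2L-1$ lie in
$\ep^L\cW$. By Hermite interpolation,
\[
\cP^\sharp=\cP[\ep,\ep^{-1}]\cap\cW
\]
is $\ep$-adically dense in $\cW$.

For a parameter $\sigma$ put
\[
(\cD_\sigma f)_n(y)=e^{\sigma\ep/4}\,
\frac{e^{-\sigma y}f_{n+1}(y-\ep/2)-e^{\sigma y}f_{n-1}(y+\ep/2)}{\{\omega^ne^y\}} .
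\]
The denominator is a unit unless $N\mid n$. In that case it is $y$ times a unit, and the
numerator is odd in $y$. Hence $\cD_0=\cD$ acts on $\cW$. Likewise $\cD_\sigma$ acts on
$\cF$, with coefficients polynomial in $\sigma$, and it does not lower the weight. As power
series in $\sigma$,
\begin{equation}\label{eq:conj}
\cD(e^{\sigma E}f)=e^{\sigma E}\cD_\sigma f .
\end{equation}

\begin{lem}\label{lem:frob}
The operator $\cD_\sigma^{2N}+\sigma^2$ raises the weight by at least one.
\end{lem}

\begin{proof}
On families of Laurent series in $y$, let $Z$ be multiplication by $\omega^ne^y$ and let
$(Uf)_n=e^{-\sigma y}f_{n+1}$, so that $UZ=\omega ZU$. The operator
$D=\{Z\}^{-1}(U-U^{-1})$ acts on $\cF$ without lowering the weight, and $\cD_\sigma-D$
raises the weight. It therefore suffices to prove the lemma for $D$.

We have Cooper's formula \cite{Co}
\[
D^l=\sum_{j=0}^l(-1)^j\qbin{l}{j}
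\frac{\{\omega^{l-2j}Z\}}{\prod_{i=-j}^{l-j}\{\omega^iZ\}}\,U^{l-2j},
\]
where $\qbin lj$ is the Laurent polynomial $\prod_{i=1}^j\{\omega^{l+1-i}\}/\{\omega^i\}$
in $\omega$. It follows by induction on $l$ from
\[
\qbin lj\{\omega^{-j}Z\}+\qbin l{j-1}\{\omega^{l+1-j}Z\}=\qbin{l+1}j\{Z\}.
\]
For $l=N$ only the terms $j=0$ and $j=N$ survive. Using $\omega^N=-1$ we find
\[
D^N=\omega^{-N(N-1)/2}\{Z^N\}^{-1}(U^N-U^{-N}),
\]
that is,
\[
(D^Nf)_n=-\omega^{-N(N-1)/2}(-1)^n\,\frac{\sinh N\sigma y}{\sinh Ny}\,f_{n+N}.
\]
Thus $D^{2N}$ is multiplication by $-(\sinh N\sigma y/\sinh Ny)^2=-\sigma^2+O(y^2)$.
\end{proof}

Let $\mathcal G$ be the linear operator on functions of $n\in\Z/2N$ that multiplies
$\omega^{nl}$ by $\xi^{l^2}$. Since $\ep\partial_y^2$ lowers the degree in $E$, the operator
\[
\tau_0=\mathcal G\exp(-\ep\partial_y^2/4)
\]
acts on $\cW$. It multiplies $z^l+z^{-l}$ by $q^{l^2/4}$, so it extends the Gaussian
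transform for $t^{1/2}=1$. The heat flow of a Gaussian is given by
\begin{equation}\label{eq:heat}
\tau_0(e^{\sigma E}f)=e^{\tilde\sigma E}\cH_\sigma f,\qquad
\tilde\sigma=\frac{\sigma}{1+\sigma}\qquad(f\in\cF),
\end{equation}
where
\[
(\cH_\sigma f)(y)=(1+\sigma)^{-1/2}
\Bigl(\mathcal G\exp\Bigl(-\frac{\ep\partial_y^2}{4(1+\sigma)}\Bigr)f\Bigr)
\Bigl(\frac{y}{1+\sigma}\Bigr).
\]
To check this it is enough to take $f=e^{ly}$, with $l$ a variable, and complete the square.
The operator $\cH_\sigma$ does not lower the weight.

\begin{prop}\label{prop:extend}
For every $b\in\C$ the transform $\tau$ extends uniquely to a $\C[[\ep]]$-linear
endomorphism of $\cW$. Its coefficients are polynomials in $b$. If $b=\beta+2Nm$ with
$m\in\Z_{\ge0}$, then on $\cW$ we have
\begin{equation}\label{eq:shift}
\tau\,\cD^b=\Theta^{-1}\cD^b\,\tau_0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:conj} and Lemma \ref{lem:frob},
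\[
\cD^{2N}(E^{j+2}f)\equiv-(j+1)(j+2)E^jf\pmod{\ep\cW}\qquad(f\in\cF,\ j\ge0).
\]
The elements $E^jf$ span $\cW/\ep\cW$, and $\cW$ is $\ep$-adically complete. Hence
$\cD:\cW\to\cW$ is surjective.

If $\cD f=0$, then $f_{n+2}(y-\ep)=f_n(y)$. So $f_n(y-N\ep)=f_n(y)$, which forces $f_n$ to
be independent of $y$, and then $f_n$ depends only on $n\bmod2$. Thus the kernel of $\cD$
on $\cW[\ep^{-1}]$ has dimension $2$ over $\C((\ep))$. For an integer $b\ge0$ the kernel of
$\cD^b$ therefore has dimension at most $2b$. It contains the $2b$ independent elements
\[
z^l+z^{-l},\qquad(-1)^n(z^l+z^{-l})\qquad(0\le l<b),
\]
and these are eigenvectors of $\tau_0$ because $\xi^{(N+l)^2}=\xi^{(N-l)^2}$. So $\tau_0$
preserves the kernel of $\cD^b$.

Now let $b=\beta+2Nm$, so that $t^{1/2}=q^{b/2}$ and $\Theta=q^{b^2/4}$. By what we have
shown, \eqref{eq:shift} defines a linear operator on $\cW[\ep^{-1}]$ that preserves $\cW$.
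By \eqref{eq:lower} and \eqref{eq:eigen} it agrees with the Gaussian transform on $\cP$.

Finally let $f\in\cP^\sharp$ be independent of $b$. The coefficient of each $y^i\ep^j$ in
$\tau f$ is a polynomial in $b$. If $\lfloor i/2\rfloor+j<0$ it vanishes for every
$b=\beta+2Nm$, and so it vanishes identically. Hence $\tau\cP^\sharp\subset\cW$ for all $b$.
Since $\cP^\sharp$ is dense and $\cP^\sharp\cap\ep^L\cW=\ep^L\cP^\sharp$, the transform
extends uniquely by continuity.
\end{proof}

Evaluation at $z=\rho_\lambda$ extends to the continuous map
\begin{equation}\label{eq:ev}
\cW\to\C[[\ep]],\qquad f\mapsto f_{\beta+\lambda}\bigl(-(b+\lambda)\ep/2\bigr).
\end{equation}
So \eqref{eq:J} defines a $\C[[\ep]]$-multilinear map $J:\cW^V\to\C[[\ep]]$. Let
$g_v\in\cF$ be the family $(\xi^{-s^*_vn^2})_n$, and define $\cJ_j(b,s)\in\C[b][[s]]$ by
\begin{equation}\label{eq:cJ}
J\bigl((g_ve^{s_vE})_{v\in V}\bigr)=\sum_{j=0}^\infty\cJ_j(b,s)\,\ep^j .
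\end{equation}

\begin{prop}\label{prop:degree}
The series $Q_j(b,s)=(\det A(s))^{b/N}\cJ_j(b,s)$ is a polynomial in $b$ of degree at most
$2j$, with coefficients in $\C[[s]]$.
\end{prop}

\begin{proof}
Since $\det A(0)=1$, each coefficient of $Q_j$ as a series in $s$ is a polynomial in $b$.
So it suffices to bound the degree for $b=\beta+2Nm$, $m\in\Z_{\ge0}$.

Let $\mathbb K$ be the fraction field of $\C[[s]]$, and let $\cF_{\mathbb K}$ be defined
like $\cF$ but with coefficients in $\mathbb K$. Let $\sigma\in\C[[s]]$ be nonzero with zero
constant term. By Lemma \ref{lem:frob} we have $\cD_\sigma^{2N}=-\sigma^2(1+\cN_\sigma)$,
where $\cN_\sigma$ raises the weight. Thus $\cD_\sigma$ is invertible on $\cF_{\mathbb K}$,
and its inverse does not lower the weight. We claim that for $f\in\cF[[s]]$
\begin{equation}\label{eq:gauss}
e^{-\tilde\sigma E}\,\tau(e^{\sigma E}f)
=\Theta^{-1}\cD_{\tilde\sigma}^{b}\,\cH_\sigma\,\cD_\sigma^{-b}f .
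\end{equation}
Indeed, let $g$ be the sum of the finitely many terms of $\cD_\sigma^{-b}f$ of weight less
than $2L$, and choose a nonzero $d\in\C[[s]]$ with $dg\in\cF[[s]]$. Then
$\cD^b(e^{\sigma E}dg)\equiv de^{\sigma E}f$ modulo $\ep^L\cW[[s]]$. We apply $\tau$ and use
\eqref{eq:shift}, \eqref{eq:heat} and \eqref{eq:conj}. This shows that the two sides of
\eqref{eq:gauss} have the same coefficient of $y^i\ep^j$ whenever $\lfloor i/2\rfloor+j<L$.
As $L$ is arbitrary the claim follows. In particular both sides lie in $\cF[[s]]$.

Since $\tilde\sigma/\sigma=(1+\sigma)^{-1}$, the right side of \eqref{eq:gauss} is
\begin{equation}\label{eq:tame}
(1+\sigma)^{-2m}\,\Theta^{-1}(1+\cN_{\tilde\sigma})^m\,
\cD_{\tilde\sigma}^\beta\,\cH_\sigma\,\cD_\sigma^{-\beta}\,(1+\cN_\sigma)^{-m}f .
\end{equation}
Call an element of $\cF_{\mathbb K}$ depending on $m$ \emph{tame} if the coefficient of each
monomial of weight $w$ is a polynomial in $m$ of degree at most $w$. Products of tame
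elements are tame, and $\Theta^{-1}$ is tame. Tameness is preserved by operators that are
independent of $m$ and do not lower the weight. It is also preserved by
\[
(1+\cN_\sigma)^{\pm m}=\sum_{l\ge0}\binom{\pm m}{l}\cN_\sigma^l .
\]

Define $\sigma_v=s_v+\sum_{u:\,u'=v}\tilde\sigma_u$ recursively. Eliminating the leaves one
at a time gives $\det A(s)=\prod_v(1+\sigma_v)$. We apply \eqref{eq:gauss} and
\eqref{eq:tame} at each step of the recursion \eqref{eq:J}, with $f_v=g_ve^{s_vE}$, and
obtain
\[
F_o=(\det A(s))^{-2m}\,e^{\tilde\sigma_oE}f,\qquad f\text{ tame}.
\]
Now put $n=\beta$ and $y=-b\ep/2$, so that $E=b^2\ep/4$. A term $y^i\ep^l$ of $f$ contributes
to $\ep^{i+l}$ a polynomial in $m$ of degree at most $\lfloor i/2\rfloor+2l+i\le2(i+l)$.
Since $2m=(b-\beta)/N$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}\label{sec:asym}

In this section $b$ is admissible, $\ep>0$ is small, $h=\sqrt\ep$ and $\zeta=\xi^4$. The
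letters $C$ and $c$ denote positive constants independent of $\ep$. We begin with two lemmas.

\begin{lem}\label{lem:binom}
Let $\alpha=\zeta^{\beta'}e^{-b'\ep}$ with $\beta'\in\Z$, $b'\in\C$, and let
\[
B(x)=\frac{(\alpha x)_\infty}{(x)_\infty}=\sum_{n=0}^\infty\frac{(\alpha)_n}{(q)_n}x^n .
\]
\begin{enumerate}
\item[(i)] We have $|B(x)|^{\pm1}\le\ep^{-C}$ for $|x|\le e^{-C\ep}$. Hence
$|(\alpha)_n/(q)_n|\le\ep^{-C}e^{C\ep n}$.
\item[(ii)] Let $\varrho^N=1$. There is a $\varkappa\in\C$, and for every $L$ a polynomial
$\Pi$, such that
\[
B(\varrho e^{-hp})=(hp)^{\varkappa}\,\Pi(hp,h/p)+O(\ep^L)
\]
uniformly for $p=1-i\eta$ with $\eta$ real and $|\eta|\le h^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
\log B(x)=\sum_{j=1}^\infty\frac{x^j}{j}\,r_j(j\ep),\qquad
r_j(u)=\frac{1-\zeta^{j\beta'}e^{-b'u}}{1-\zeta^je^{-u}}.
\]
The function $r_j$ depends only on $j\bmod N$ and is analytic on $u\ge0$. For every
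$L'\ge0$,
\[
r_j(u)=\sum_{l<L'}r_{j,l}u^l+O(u^{L'}e^{|b'|u})\qquad(u\ge0).
\]
Taking $L'=0$ gives $|\log B(x)|\ll\log(1/\ep)$ for $|x|\le e^{-(|b'|+1)\ep}$. With
Cauchy's estimate this proves (i).

For $x=\varrho e^{-hp}$ and $L'\ge1$ we obtain
\[
\log B(x)=\sum_{l<L'}\ep^l\sum_{j\ge1}r_{j,l}\,j^{l-1}x^j+O(h^{L'}).
\]
The term $l=0$ is a linear combination of the functions $\log(1-\zeta^jx)$. So it equals
$\varkappa\log(hp)$ plus an analytic function of $hp$, for some $\varkappa$. For $l\ge1$ the
inner sum is a rational function of $x$ with poles of order at most $l$, so the $l$-th term
is $(h/p)^l$ times an analytic function of $hp$. Both $hp$ and $h/p$ are $O(h^{1/2})$. We
take $L'$ large, exponentiate, and apply Taylor's theorem to obtain (ii).
\end{proof}

A first consequence is that
\begin{equation}\label{eq:Rlower}
R_\circ^{-1}=O(\ep^{-C}).
\end{equation}
This is clear if $t$ is identically a positive integral power $q^b$ on the ray, since then
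$R_\circ=2(q^{1-2b})_b$. Otherwise we take $\alpha=1/t$ and a large fixed $j$, and write
\[
R_\circ=\frac{(q/t^2)_j}{(q/t)_j}\,B(q^{j+1}/t).
\]
The first factor is a nonzero meromorphic function of $\ep$, and (i) applies to the second.

\begin{lem}\label{lem:cont}
Let $\mathcal U\subset\C^V$ be a connected open set containing $0$, and let $F_\ep$ be
holomorphic on $\mathcal U$. Suppose that:
\begin{enumerate}
\item[(a)] for every $L$ there is a finite-dimensional space $\mathcal V_L$ of holomorphic
functions on $\mathcal U$, and there are $\widetilde F_\ep\in\mathcal V_L$, such that
$F_\ep=\widetilde F_\ep+O(\ep^L)$ locally uniformly;
\item[(b)] there are $\Phi_j\in\C[[s]]$ such that each Taylor coefficient of $F_\ep$ at $0$
has as its asymptotic expansion the corresponding coefficient of $\sum_{j\ge0}\Phi_j\ep^j$.
\end{enumerate}
Then each $\Phi_j$ is the Taylor series of a holomorphic function on $\mathcal U$, and
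$F_\ep(s)\sim\sum_j\Phi_j(s)\ep^j$ for every $s\in\mathcal U$.
\end{lem}

\begin{proof}
By the identity theorem, finitely many Taylor coefficients at $0$ form a system of
coordinates on $\mathcal V_L$. By (a) and (b), each coordinate of $\widetilde F_\ep$ is a
polynomial in $\ep$ plus $O(\ep^L)$. Hence $F_\ep=\sum_{j<L}\Psi_j\ep^j+O(\ep^L)$ locally
uniformly, with $\Psi_j\in\mathcal V_L$. Using (b) again we see that the Taylor series of
$\Psi_j$ is $\Phi_j$.
\end{proof}

We now extend the functional \eqref{eq:bracket}. Put $y=ih\eta$ with $\eta\in\mathbb R^V$,
and $z_v=\omega^{n_v}e^{y_v}$, $E_v=y_v^2/\ep=-\eta_v^2$. For a function $\Phi$ of $(n,y)$ let
\begin{equation}\label{eq:integral}
\langle\Phi\rangle=\frac{\Theta^{-r-3}}{G^r\pi^{r/2}}\sum_{n\in(\Z/2N)^V}
\xi^{-A_0[n]+2\beta(n,\delta)}\int_{\mathbb R^V}e^{-A_0[\eta]+b(y,\delta)}\,\Phi\,d\eta .
\end{equation}
Completing the square in the sum and in the integral, and using $A_0^{-1}[\delta]=r+3$, we
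see that this agrees with \eqref{eq:bracket} on monomials $z^\ell$.

Let $\mathcal U$ be the set of $s\in\C^V$ for which $\operatorname{Re}A(s)$ is positive
definite. It is convex and open, and it contains $0$ and $s^*$. On $\mathcal U$ the matrix
$\operatorname{Re}(A(s)^{-1})$ is also positive definite. We take the branch of
$\log\det A(s)$ that is real for real $s$. Define
\[
F_\ep(s)=R_\circ^{-1}\sum_mI_m\Bigl\langle x^m\prod_vg_v(n_v)e^{s_vE_v}\Bigr\rangle .
\]
Explicitly,
\begin{equation}\label{eq:explicit}
\Bigl\langle x^m\prod_vg_ve^{s_vE_v}\Bigr\rangle
=\Theta^{-r-3}\,W(m)\,(\det A(s))^{-1/2}\,e^{-\ep A(s)^{-1}[2m+b\delta]/4},
\end{equation}
where
\[
W(m)=G^{-r}\sum_n\xi^{-A[n]+2(n,2m+\beta\delta)}=\gamma_m\,\xi^{A^{-1}[2m+\beta\delta]}
\]
has period $N$ in each $m_v$. By \eqref{eq:psi}, \eqref{eq:Iroot} and Lemma
\ref{lem:binom}(i),
\begin{equation}\label{eq:Ibound}
|I_m|\le\ep^{-C}(1+|m|)^Ce^{C\ep|m|}.
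\end{equation}
So $F_\ep$ is holomorphic on $\mathcal U$. Putting $s=s^*$ in \eqref{eq:explicit}, and noting
that $\phi=A^{-1}[\delta]-r-3+\kappa$, we find
\begin{equation}\label{eq:ZF}
\cZ=(\det A)^{1/2}\,\Theta^\kappa\,F_\ep(s^*).
\end{equation}
We check the hypotheses of Lemma \ref{lem:cont} with $\Phi_j=\cJ_j(b,\cdot)$.

\subsubsection*{Hypothesis \textup{(a)}}
We expand \eqref{eq:Iroot} using \eqref{eq:psi} and
$\Delta(x)=\sum_n(q/t^2)_n(tx)^n/(q)_n$, and we multiply out the factors $1-x_v$. There are
$2r-1$ summation indices $n_\nu\ge0$. The factor $W(m)$ and the powers of $\zeta$ form a
function of period $N$ in each index, which we expand in characters. In this way
$R_\circ F_\ep(s)$ becomes a finite linear combination of sums
\begin{equation}\label{eq:multi}
\sum_{\mathbf n\in\Z_{\ge0}^{2r-1}}\varphi(h\mathbf n;h,s)
\prod_\nu\frac{(\alpha_\nu)_{n_\nu}}{(q)_{n_\nu}}\varrho_\nu^{n_\nu},
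\end{equation}
where $\alpha_\nu\in\{t,q/t,q/t^2\}$, $\varrho_\nu^N=1$, and
\[
\varphi(u;h,s)=(\det A(s))^{-1/2}\exp\bigl(-T_2(u)+hT_1(u)+h^2T_0\bigr).
\]
Here $T_l$ is a form of degree $l$ in $u$ whose coefficients are holomorphic in
$s\in\mathcal U$. The form $T_2(u)$ is $A(s)^{-1}[m(u)]$ plus one product $u_\nu u_{\nu'}$
for each edge. Each entry of $m(u)$ is a sum of coordinates of $u$, and every coordinate
occurs. Therefore $\operatorname{Re}T_2(u)\ge c|u|^2$ on the positive orthant, locally
uniformly in $s$.

Fix a smooth function $\chi$ with bounded derivatives that equals $1$ on the orthant and
vanishes unless all $u_\nu\ge-1$. By Fourier inversion,
\[
\chi(u)\varphi(u;h,s)\,e^{\sum_\nu u_\nu}
=\int_{\mathbb R^{2r-1}}\widehat\varphi(\eta;h,s)\,e^{i(\eta,u)}\,d\eta .
\]
The function $\widehat\varphi$ is holomorphic in $(h,s)\in\C\times\mathcal U$ and rapidly
decreasing in $\eta$, locally uniformly in $(h,s)$. With $p_\nu=1-i\eta_\nu$, the sum
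\eqref{eq:multi} equals
\[
\int\widehat\varphi(\eta;h,s)\prod_\nu B_\nu(\varrho_\nu e^{-hp_\nu})\,d\eta ,
\]
where $B_\nu$ is the function of Lemma \ref{lem:binom} for $\alpha=\alpha_\nu$.

By Lemma \ref{lem:binom}(i) the region $\max_\nu|\eta_\nu|>h^{-1/2}$ contributes less than
any power of $\ep$. In the remaining region we insert Lemma \ref{lem:binom}(ii) and a Taylor
polynomial of $\widehat\varphi$ in $h$, both of sufficiently high order. We then restore the
discarded region, again with a negligible error. Thus, up to $O(\ep^L)$, the sum
\eqref{eq:multi} is a linear combination of finitely many of the functions
\[
s\mapsto\int(\partial_h^j\widehat\varphi)(\eta;0,s)\prod_\nu p_\nu^{\varkappa_\nu+l_\nu}\,d\eta
\qquad(j\ge0,\ l_\nu\in\Z),
\]
with coefficients depending only on $\ep$. These functions are holomorphic on $\mathcal U$
and independent of $\ep$. Together with \eqref{eq:Rlower} this proves (a).

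\subsubsection*{Hypothesis \textup{(b)}}
Let $l\in\Z_{\ge0}^V$ and $L\ge1$. Choose $\pi_v\in\cP$ such that for all $n$
\[
\pi_v(\omega^ne^y)=g_v(n)\,y^{2l_v}+O(|y|^{2l_v+2L})
\]
near $y=0$. This estimate then holds for all purely imaginary $y$, since $\pi_v$ is bounded
on the unit circle. Put $f_v=\ep^{-l_v}\pi_v$. By \eqref{eq:integral}, in which $|x^m|=1$,
\[
\Bigl\langle x^m\prod_vg_vE_v^{l_v}\Bigr\rangle
-\Bigl\langle x^m\prod_vf_v(z_v)\Bigr\rangle=O(\ep^L)
\]
uniformly in $m$. Each of the two brackets is also $O(\ep^{-\sum l_v}e^{-c\ep|m|^2})$. For the
first this follows from \eqref{eq:explicit} and Cauchy's estimate, and for the second from
\eqref{eq:bracket}.

We multiply by $I_m$ and sum, using the first bound for $|m|\le1/\ep$ and the second for
$|m|>1/\ep$. By \eqref{eq:Ibound}, \eqref{eq:Rlower} and Corollary \ref{cor:sphere},
\[
(\partial_s^lF_\ep)(0)=J(f)+O(\ep^{L-C}),
\]
where $C$ does not depend on $L$. The function $J(f)$ is meromorphic at $\ep=0$, and
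$f_v\equiv g_vE^{l_v}$ modulo $\ep^L\cW$. So by Proposition \ref{prop:extend} its Laurent
series is congruent to $\sum_j(\partial_s^l\cJ_j)(b,0)\,\ep^j$ modulo $\ep^L$. Since $L$ is
arbitrary, (b) follows.

\medskip
By Lemma \ref{lem:cont}, for each admissible $b$ the series $Q_j(b,s)$ continues
holomorphically to $\mathcal U$, and
\[
F_\ep(s^*)\sim(\det A)^{-b/N}\sum_{j\ge0}Q_j(b,s^*)\,\ep^j .
\]
By Proposition \ref{prop:degree} and interpolation at $2j+1$ admissible values of $b$, the
coefficient of each power of $b$ in $Q_j$ continues holomorphically to $\mathcal U$. Hence
$Q_j(b,s^*)$ is defined for every $b\in\C$ and is a polynomial of degree at most $2j$. We
define $p_j$ by
\begin{equation}\label{eq:pj}
\sum_{j\ge0}p_j(b)\,\ep^j=\Theta^\kappa\sum_{j\ge0}Q_j(b,s^*)\,\ep^j .
\end{equation}
Then $\deg p_j\le2j$, and Theorem \ref{thm:asym} follows from \eqref{eq:ZF}.

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

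We need a finite form of the Gaussian transform. It is equivalent to the modular relation
between the refined $S$ and $T$ matrices, which goes back to Kirillov \cite{Ki} and Cherednik
\cite{ChB}.

\begin{lem}\label{lem:finite}
Suppose that $tq^{k/2}=-1$ and that $q$ is not a root of unity. Then $\Omega\ne0$, and for
$f\in\cP$ and $0\le\nu\le k$ we have
\begin{equation}\label{eq:finite}
\Omega\,(\tau f)(\rho_\nu)=\theta_\nu^{-1}\sum_{\lambda=0}^k
\mu_\lambda\theta_\lambda^{-1}H_{\lambda\nu}\,f(\rho_\lambda).
\end{equation}
\end{lem}

\begin{proof}
We have $c(\rho_0^{-1})=c(\rho_k)=0$, and $c(\rho_\nu)\ne0$ for $0\le\nu<k$. So $X$, $Y$ and
$\cE$ act on functions on $\{\rho_0,\dots,\rho_k\}$. Let $\theta$ be the function
$\rho_\nu\mapsto\theta_\nu$. By \eqref{eq:ratio}, $\cE=\theta^{-1}Y\theta$. Since
$\mu_\lambda c(\rho_\lambda)=\mu_{\lambda+1}c(\rho_{\lambda+1}^{-1})$, the operator $Y$ is
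symmetric with respect to the weights $\mu_\lambda$.

Denote the right side of \eqref{eq:finite} by $(\mathcal Sf)(\rho_\nu)$. By \eqref{eq:facts},
$\mathcal SX=\cE\mathcal S$. It therefore suffices to show that $F=\mathcal S1$ is the
constant $\Omega$. From \eqref{eq:ratio} and the identity
$z^{-1}c(z)+zc(z^{-1})=t^{-1/2}(z+z^{-1})$ we get
\[
Y(\theta^{-1})=\theta_1^{-1}X(\theta^{-1}).
\]
The symmetry of $H$ and of $Y$ now gives
\[
XF=\theta_1^{-1}\mathcal S(X1)=\theta_1^{-1}\cE F .
\]
This is a three-term recurrence that determines $F$ from $F(\rho_0)=\Omega$. Constants satisfy
it, because $\cE1=\tau P_1=\theta_1X1$. This proves \eqref{eq:finite}.

The numbers $\rho_\nu+\rho_\nu^{-1}$ are distinct and $P_\lambda$ has degree $\lambda$, so
the matrix $(H_{\lambda\nu})$ is invertible. Hence $\mathcal S\ne0$, and so $\Omega\ne0$.
\end{proof}

Now let $k+2\beta\equiv N\pmod{2N}$ and $b=-k/2$. On the ray,
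$tq^{k/2}=\omega^{k+2\beta}=-1$. We insert \eqref{eq:finite} at every step of \eqref{eq:J}.
Since $(A_0)_{vv}$ is one more than the number of children of $v$, we obtain
\begin{equation}\label{eq:Jfinite}
J(f)=\Omega^{-r}\sum_{\lambda\in\{0,\dots,k\}^V}\
\prod_v\mu_{\lambda_v}\theta_{\lambda_v}^{-(A_0)_{vv}}f_v(\rho_{\lambda_v})
\prod_{\text{edges }uv}H_{\lambda_u\lambda_v}.
\end{equation}
This is an identity of meromorphic functions of $\ep$, and hence an identity in $\C((\ep))$.
By continuity it holds for all $f\in\cW^V$, with $f_v(\rho_\lambda)$ given by \eqref{eq:ev}.

We take $f_v=g_ve^{s_vE}$, so that
\[
f_v(\rho_\lambda)=\xi^{-s^*_v(\beta+\lambda)^2}e^{s_v(b+\lambda)^2\ep/4}.
\]
The right side of \eqref{eq:Jfinite} is then a convergent Laurent series in $\ep$ whose
coefficients are polynomials in $s$. By \eqref{eq:cJ} the coefficients of the negative powers
vanish identically, and the coefficient of $\ep^j$ is $\cJ_j(-k/2,s)$.

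At $s=s^*$ we have $f_v(\rho_\lambda)=(\Theta\,\theta_\lambda)^{-s^*_v}$, so the right side of
\eqref{eq:Jfinite} is $\Theta^{-\kappa}Z_k$. Therefore $Z_k$ is regular at $\ep=0$, and by
\eqref{eq:pj}
\[
Z_k=\Theta^\kappa\sum_{j\ge0}\cJ_j(-k/2,s^*)\,\ep^j
=(\det A)^{k/(2N)}\sum_{j\ge0}p_j(-k/2)\,\ep^j .
\]
This proves Theorem \ref{thm:level}.

\begin{rem}\label{rem:AS}
We compare \eqref{eq:Zk} with the usual normalization. For integral and nonintegral $b$ alike,
the refined matrices \cite{AS,KSY} and the norms $\mathsf g_\lambda$ of the $P_\lambda$ are
\[
T_\lambda=\theta_\lambda,\qquad
S_{\lambda\nu}=S_{00}P_\lambda(\rho_0)P_\nu(\rho_0)H_{\lambda\nu},\qquad
\mathsf g_\lambda=P_\lambda(\rho_0)^2/\mu_\lambda ,
\]
where $S_{00}^2\sum_\lambda\mu_\lambda=1$ and $T$ is taken up to a phase. The partition
function of the plumbing is
\[
\sum_\lambda\prod_v\mathsf g_{\lambda_v}^{-1}T_{\lambda_v}^{-A_{vv}}S_{0\lambda_v}^{2-d_v}
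\prod_{\text{edges }uv}S_{\lambda_u\lambda_v}=S_{00}^{r+1}\Omega^rZ_k .
\]
So the right side of \eqref{eq:pei} is $(S_{00}\Omega)^{r-1}Z_k$.

The symmetry of $Y$ gives $\sum_\nu\mu_\nu H_{\lambda\nu}=0$ for $1\le\lambda\le k$. Multiply
\eqref{eq:finite}, with $f=1$, by $\mu_\nu\theta_\nu$ and sum over $\nu$. We obtain the identity
of rational functions $\Omega\sum_\nu\mu_\nu\theta_\nu=\sum_\nu\mu_\nu$. When $|q|=|t|=1$ the
$\mu_\nu$ are real, so $|S_{00}\Omega|=1$ wherever the matrices are defined.
\end{rem}

\section{Pei's Conjecture and Related Results}\label{sec:pei}

Since $p_0$ is a constant, Theorems \ref{thm:asym} and \ref{thm:level} give a radial limit
formula for every negative definite plumbing tree.

\begin{thm}\label{thm:limit}
Let $k\ge0$ satisfy $k+2\beta\equiv N\pmod{2N}$. Along the ray of any admissible slope
$b\in\C$,
\[
\lim_{\ep\to0^+}\cZ=(\det A)^{\frac12-\frac{k+2b}{2N}}\,
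Z_k\big|_{q^{1/4}=\xi,\ t^{1/2}=\xi^{2\beta}} .
\]
\end{thm}

Suppose that $\det A=1$. The reciprocity law for Gauss sums \cite{DT} gives
\[
\sum_{n\in(\Z/2N)^V}e^{-2\pi iA[n]/(4N)}=e^{-\pi ir/4}(2N)^{r/2}
\]
for every positive definite unimodular matrix $A$ of rank $r$, the identity included. Hence
$\sum_n\xi^{-A[n]}=G^r$ for $\xi=e^{2\pi i/(4N)}$, and then for every $\xi$ by Galois
conjugation. So the single coefficient $\gamma_a$ is $1$, and
\begin{equation}\label{eq:zhs}
\cZ=\Theta^\phi\,\frac{R}{R_\circ}
=\Theta^{\phi}q^{-\phi/4}\,\frac{\widehat Z(M)}{\widehat Z(S^3)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pei}]
Write $b=b_1/b_2$ in lowest terms with $b_2>0$ odd, and let $N=|kb_2+2b_1|$. Then $b_2$ is
prime to $4N$, so $\xi=e^{\pm2\pi ib_2/(4N)}$ is a primitive $4N$-th root of unity. The number
$e^{\pi ib/(k+2b)}=e^{\pm2\pi ib_1/(2N)}$ is therefore a power of $\xi^2$, which gives $\beta$.
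We have $\xi^{k+2\beta}=i$, and so $k+2\beta\equiv N\pmod{2N}$.

The path in the theorem is the ray of slope $b$. If $2b$ is a positive integer, then so is $b$,
and $R_\circ=2(q^{1-2b})_b\ne0$. Hence $b$ is admissible. The result now follows from Theorem
\ref{thm:limit} and \eqref{eq:zhs}.
\end{proof}

\begin{rem}
Take the data of the last proof with $k+2b>0$, but let $\det A$ be arbitrary. Then the power of
$\det A$ in Theorem \ref{thm:limit} is
\[
|H_1(M;\Z)|^{(1-1/b_2)/2}.
\]
For integral $b$ this factor is $1$, and the formula has the shape of the one in
\cite{GPPV,Mu}. For fractional $b$ the factor is needed as soon as $M$ is not an integral
homology sphere.
\end{rem}

A radial limit gives a single value of the rational function $Z_k$. The complete expansions
give the whole function.

\begin{thm}\label{thm:determine}
Suppose that $\det A=1$. The integer $\phi$ and the asymptotic expansions of $R/R_\circ$ along
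the rays ending at the three points
\[
(q,t)=(1,1),\quad(-1,1),\quad(-1,-1)
\]
determine the rational function $Z_k$ for every $k\ge0$.
\end{thm}

\begin{proof}
Choose $N\in\{1,2\}$ with $N\equiv k\pmod 2$, and $\beta\ge0$ with
$k+2\beta\equiv N\pmod{2N}$. Replacing $\xi$ by $\bar\xi$ changes the sign in
$t^{1/2}q^{k/4}=\pm i$, so both signs occur. By \eqref{eq:zhs} and Theorem \ref{thm:asym} the
expansions determine the polynomials $p_j$. By Theorem \ref{thm:level} these determine a Taylor
series of $Z_k$.
\end{proof}

As an example take $M=\Sigma(2,3,7)$. Here $\phi=0$, and by \cite[(1.9)]{Pe}
\[
R=\sum_{n=0}^\infty(-1)^nq^{n(n+1)/2}\frac{(t)_n}{(q)_{2n}} .
\]
For $t=1$, $q^{-1}$, $q^{-2}$ the series terminates, and $R/R_\circ$ equals
\[
1,\qquad 2-q^2,\qquad 1+q^{-1}(1+q+q^2)(1-q^4)+(1-q^3)(1-q^4),
\]
respectively. With $N=1$ and $\beta=0$ these three values give $p_0=1$ and $p_1(b)=2b(2b+1)$.
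So the bound on the degree is attained for $j=1$. Theorem \ref{thm:level} now gives
\[
Z_k=1+k(k-1)\,\ep+O(\ep^2)\qquad(q=e^{-\ep},\ t=e^{k\ep/2})
\]
for every odd $k$. For $k=1$ this agrees with \eqref{eq:Zk}, which is then independent of $q$
because $\theta_1=\pm i$, $\mu_1=1$ and $H_{11}=-1$.

\section{Concluding Remarks}\label{sec:conclude}

Theorems \ref{thm:asym} and \ref{thm:level} concern the points $(q,t)$ at which $q$ is a root of
unity and $t$ is an integral power of $q$. This is where the odd denominator in Theorem
\ref{thm:pei} is used. Some restriction on $b$ is necessary, since $\widehat Z(S^3;q,q^b)$
vanishes identically when $2b$ is a positive odd integer. We do not know the asymptotic behaviour
at the other pairs of roots of unity. It would also be interesting to study the arithmetic of the
polynomials $p_j$, and to extend our results to Macdonald polynomials of higher rank and to the
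blocks of higher genus in \cite{Pe}.

\end{document}
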